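# When equivariant Zuckerman functors are derived functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pandžić gave an explicit formula for Zuckerman functors between equivariant derived categories when the subgroup $T\subset K$ is reductive. He showed that it computes the classical derived Zuckerman functors when the algebra is flat over $\mathcal U(\mathfrak k)$. We replace both hypotheses by necessary and sufficient conditions. We then treat modules with a given infinitesimal character, for an arbitrary group $K$. If nonzero such modules exist, the two constructions agree for all $T$ exactly when some point of the flag variety is fixed by no nontrivial torus of $K$. The same condition is equivalent to the Bernstein–Lunts equivalence. For a real semisimple group it says that the group is split.

## Introduction

A basic way to produce Harish-Chandra modules is to enlarge the group that acts. Let $(\mathcal A,K)$ be a Harish-Chandra pair and $T$ a closed subgroup of $K$. The forgetful functor from $\mathcal M(\mathcal A,K)$ to $\mathcal M(\mathcal A,T)$ has a right adjoint, the Zuckerman functor $\Gamma_{K,T}$. There are two ways to derive it. One can use injective resolutions in $\mathcal M(\mathcal A,T)$ and obtain the functors $R^p\Gamma_{K,T}$. Or one can pass to the equivariant derived categories of Beilinson and Ginzburg and take the right adjoint $\Gamma^{eq}_{K,T}$ of the forgetful functor there.

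Pandžić [P1, 3.1.5] gave an explicit formula for $\Gamma^{eq}_{K,T}$ when $T$ is reductive, extending that of Duflo and Vergne [DV]. He proved that its cohomology is $R^p\Gamma_{K,T}$ if, in addition, $\mathcal A$ is flat over $\mathcal U(\mathfrak k)$ [P1, 3.3.2]. Miličić and Pandžić [MP] handled nonreductive $T$ by passing to a Levi factor. Kitchen [Ki] applied these functors to partial flag varieties, and Hayashi [H] constructed analogues over commutative rings.

A related question is whether the functor $Q:D^b(\mathcal M(\mathcal A,K))\to D^b(\mathcal A,K)$ is an equivalence. This is known under projectivity or freeness assumptions on $\mathcal A$ [BL], [P2], and for $\mathcal D$-modules when the moment map is flat (see [MN]). These sufficient conditions hold for $\mathcal A=\mathcal U(\mathfrak g)$. They do not settle the case needed for localization, where $\mathcal A$ is the quotient $\mathcal U_\theta$ of $\mathcal U(\mathfrak g)$ attached to an infinitesimal character.

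In §1 we find the exact hypotheses for a general algebra. Pandžić's formula descends to derived categories for every $\mathcal A$ if and only if $K/T$ is affine (1.2.1). In that case it computes $R^p\Gamma_{K,T}$ if and only if an explicit system of homology modules is pro-zero (1.3.1). The latter condition is modeled on weak proregularity in local cohomology [AJL], [S].

In §§2 and 3 we take $\mathcal A=\mathcal U_\theta$ and allow $K$ and $\theta$ to be arbitrary. Define the *defect* $\delta(K)$ as the smallest rank of a stabilizer in $K$ of a point of the flag variety. Suppose that $\mathcal M(\mathcal U_\theta,K)\ne0$. Our main result, 3.1.4, says that the following are equivalent:

- the two kinds of Zuckerman functors agree for all $T$;
- $Q$ is an equivalence;
- $\mathcal U_\theta$ is flat over $\mathcal U(\mathfrak k)$;
- $\delta(K)=0$.

The defect also measures the failure exactly. If $\delta(T)=0$, for instance if $T$ is a torus, then $\Gamma^{eq}_{K,T}$ of an injective module is either zero or has cohomology precisely in degrees $0,\dots,\delta(K)$ (3.1.3).

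For general $T$, one might expect agreement exactly when $\delta(T)=\delta(K)$. We prove that this equality is necessary when $\theta$ is regular (3.2.1). We also show that it is not sufficient, even for a reductive subgroup of a symmetric subgroup (3.3.2). We do not know whether it is necessary when $\theta$ is singular and $\delta(T)>0$.

## 1. Zuckerman functors for a general algebra

### 1.1. Notation and known results

All groups are complex linear algebraic groups, possibly disconnected and nonreductive. We use the notation of [P1]. Thus $D(\mathcal A,K)$ is the equivariant derived category, $N(\mathfrak k)$ is the standard complex, and $R(K)$ is the algebra of regular functions on $K$. The category $D(\mathcal A,K)$ has a t-structure with heart $\mathcal M(\mathcal A,K)$. The subscript $T$ is omitted when $T=\{1\}$.

For an equivariant $(\mathcal A,T)$-complex $V$, Pandžić's formula is
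$$\Phi_{K,T}(V)=\operatorname{Hom}^\cdot_{(\mathfrak k,T,N(\mathfrak t))}\bigl(N(\mathfrak k),R(K)\otimes V\bigr).$$
Here $(\mathfrak k,T)$ acts on $R(K)$ by left translation. We use the following two results.

(A) The functor $\Phi_{K,T}$ is right adjoint to the forgetful functor between homotopy categories. If it preserves acyclic complexes, it induces the right adjoint between equivariant derived categories. It does so when $T$ is reductive [P1, 3.1.4, 3.1.5].

(B) If $L$ is a Levi factor of $T$, the forgetful functor $D^b(\mathcal A,T)\to D^b(\mathcal A,L)$ is fully faithful. This is [MP, 2.11]; see [P2, §2] for arbitrary $\mathcal A$.

Hence the right adjoint $\Gamma^{eq}_{K,T}$ exists on bounded categories for every $T$, and equals $\Phi_{K,L}\circ\operatorname{For}$.

For a single module $V$ and any $T$, the complex $\Phi_{K,T}(V)$ is the relative standard complex $\operatorname{Hom}_T(\bigwedge^\cdot(\mathfrak k/\mathfrak t),R(K)\otimes V)$; see [P1, §3.3]. Therefore
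$$\Gamma^p_{K,T}(V):=H^p(\Gamma^{eq}_{K,T}V)=H^p(\mathfrak k,L;R(K)\otimes V).\tag{1}$$
These functors form a $\delta$-functor with $\Gamma^0_{K,T}=\Gamma_{K,T}$. They commute with direct limits and with restriction of scalars in $\mathcal A$. Adjunction gives $\Gamma^{eq}_{K,T}\Gamma^{eq}_{T,T'}=\Gamma^{eq}_{K,T'}$ for $T'\subset T$. It also gives, for $M\in\mathcal M(\mathcal A,K)$, an exact sequence
$$\operatorname{Ext}^1_{(\mathcal A,K)}(M,\Gamma_{K,T}V)\to\operatorname{Ext}^1_{(\mathcal A,T)}(M,V)\to\operatorname{Hom}_{(\mathcal A,K)}(M,\Gamma^1_{K,T}V).\tag{2}$$

The functor $\Gamma_{K,T}$ preserves injectives. Every injective $(\mathcal A,T)$-module is a direct summand of $\Gamma_T(I)$ for some injective $\mathcal A$-module $I$.

We always form $R^p\Gamma_{K,T}$ in the category $\mathcal M(\mathcal A,T)$. By universality there are natural maps
$$c^p:R^p\Gamma_{K,T}\longrightarrow\Gamma^p_{K,T}.$$
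We say that *comparison holds for* $(\mathcal A,K,T)$ if all $c^p$ are isomorphisms. Equivalently, $\Gamma^p_{K,T}$ vanishes on injectives for $p>0$.

### 1.2. The explicit formula for nonreductive subgroups

By a theorem of Cline, Parshall and Scott [CPS], the following are equivalent: $K/T$ is affine; $R(K)$ is an injective $T$-module; the functor $E\mapsto(R(K)\otimes E)^T$ is exact.

**1.2.1. Theorem.** *If $K/T$ is affine, then $\Phi_{K,T}$ preserves acyclic complexes for every $\mathcal A$. It is then right adjoint to the forgetful functor $D(\mathcal A,K)\to D(\mathcal A,T)$. Conversely, if $\Phi_{K,T}$ preserves acyclic complexes for $\mathcal A=\mathcal U(\mathfrak k)$, then $K/T$ is affine.*

*Proof.* Put $E_p=\bigwedge^p(\mathfrak k/\mathfrak t)$. By [P1, 3.2.4], which does not use reductivity, $N(\mathfrak k)$ has a finite filtration $F_p$ whose quotients $Gr_p$ are induced from the complexes $E_p[p]$ of $T$-modules. Thus
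$$\operatorname{Hom}^\cdot_{(\mathfrak k,T,N(\mathfrak t))}(Gr_p,W)=\operatorname{Hom}^\cdot_T(E_p[p],W).$$
If differentials are forgotten, $Gr_p$ is the free module $\mathcal U(\mathfrak k)\otimes E_p\otimes\bigwedge\mathfrak t$ on $E_p$.

Assume that $K/T$ is affine, and take $W=R(K)\otimes V$. Its components are injective $T$-modules. A graded morphism $F_{p-1}\to W$ gives, by pushout, an extension of $Gr_p$ by a shift of $W$. The generators $E_p$ lift $T$-equivariantly to this extension. So the extension splits and the morphism extends to $F_p$. It follows that $\Phi_{K,T}(V)$ has a finite filtration with quotients
$$(R(K)\otimes E_p^*\otimes V)^T[-p].$$
These are acyclic when $V$ is. Now apply (A).

For the converse, put $Y=T\backslash K$ and $m=\dim Y$. Let $E$ be a finite-dimensional $T$-module, with homogeneous bundle $\mathcal E$ on $Y$. Put $V(E)=\mathcal U(\mathfrak k)\otimes_{\mathcal U(\mathfrak t)}E$. Then $\Phi_{K,T}(V(E))$ is the complex of global sections of the de Rham complex of $\mathcal D_Y\otimes_{\mathcal O_Y}\mathcal E$. The right action of $\mathcal D_Y$ on $\Omega^m_Y$ gives a natural map
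$$H^m(\Phi_{K,T}V(E))\longrightarrow\Gamma(Y,\Omega^m_Y\otimes\mathcal E).$$
It is onto, as one sees using operators of order zero.

The functor $E\mapsto V(E)$ is exact. Apply $\Phi_{K,T}$ to the acyclic complex obtained from a short exact sequence $0\to E'\to E\to E''\to0$. Acyclicity in the top degree says that $H^m(\Phi_{K,T}V(E))\to H^m(\Phi_{K,T}V(E''))$ is onto. Hence $E\mapsto\Gamma(Y,\Omega^m_Y\otimes\mathcal E)$ preserves surjections. Since $\Omega^m_Y$ is a homogeneous line bundle, induction from $T$ to $K$ is exact. So $K/T$ is affine. ∎

### 1.3. The comparison criterion

Let $F$ be a finite-dimensional $K$-module. Its relative standard resolution has terms $\mathcal U(\mathfrak k)\otimes_{\mathcal U(\mathfrak t)}(\bigwedge^p(\mathfrak k/\mathfrak t)\otimes F)$. Applying $\mathcal A\otimes_{\mathcal U(\mathfrak k)}-$ gives a complex of $(\mathcal A,T)$-modules
$$C_p(F)=\mathcal A\otimes_{\mathcal U(\mathfrak t)}\Bigl(\textstyle\bigwedge^p(\mathfrak k/\mathfrak t)\otimes F\Bigr).$$
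Denote its homology by $\mathcal H_p(F)$. For $T=\{1\}$ this is $\operatorname{Tor}^{\mathcal U(\mathfrak k)}_p(\mathcal A,F)$.

Suppose that $K/T$ is affine and $I$ is an injective $(\mathcal A,T)$-module. By 1.2.1,
$$\Gamma^p_{K,T}(I)=\varinjlim\operatorname{Hom}_{(\mathcal A,T)}(\mathcal H_p(F),I).\tag{3}$$
The limit is over the finite-dimensional submodules $F^*$ of the left regular representation $R(K)$.

**1.3.1. Theorem.** *Assume that $K/T$ is affine. Comparison holds for $(\mathcal A,K,T)$ if and only if the following is true. For every $p>0$ and every finite-dimensional $K$-module $F$, there is a surjection $F'\to F$ of finite-dimensional $K$-modules which induces the zero map $\mathcal H_p(F')\to\mathcal H_p(F)$.*

*For reductive $K$, this condition says that $\mathcal H_p(F)=0$ for all $F$ and all $p>0$.*

*Proof.* Assume the condition, and let $F^*\subset R(K)$. Since $R(K)$ is an injective $K$-module, this inclusion extends to $F'^*$. So the term of (3) indexed by $F$ maps to zero in the limit.

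Conversely, assume that comparison holds. Embed $F^*$ in some $R(K)^n$, and embed $\mathcal H_p(F)$ in an injective $I$. The second embedding maps to zero in $\Gamma^p_{K,T}(I)^n=0$. It therefore already vanishes on $\mathcal H_p(F')$ for some finite-dimensional $F'^*$ with $F^*\subset F'^*\subset R(K)^n$. This is the required $F'$.

For reductive $K$ the surjection $F'\to F$ splits, which gives the last statement. ∎

Flatness of $\mathcal A$ over $\mathcal U(\mathfrak k)$ implies $\mathcal H_p=0$ for $p>0$, so we recover [P1, 3.3.2]. The condition is strictly weaker than flatness. For example, if $\mathcal A=\mathbb C$ and $K$ is unipotent, then $\Gamma^p_K(\mathbb C)$ is the de Rham cohomology of an affine space, so comparison holds.

**1.3.2. Corollary.** *Let $T$ be any closed subgroup of $K$, and suppose that comparison holds for $(\mathcal A,T,1)$. Then it holds for $(\mathcal A,K,T)$ if and only if it holds for $(\mathcal A,K,1)$. In particular, it holds for every $T$ if $\mathcal A$ is a flat right $\mathcal U(\mathfrak k)$-module.*

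*Proof.* For an injective $\mathcal A$-module $I$, the assumption gives $\Gamma^p_{K,T}(\Gamma_TI)=\Gamma^p_K(I)$. This proves the first statement. If $\mathcal A$ is flat over $\mathcal U(\mathfrak k)$, it is also flat over $\mathcal U(\mathfrak t)$, and 1.3.1 applies to $(\mathcal A,K,1)$ and $(\mathcal A,T,1)$. ∎

**1.3.3. Proposition.** *The functor $Q$ is an equivalence if and only if comparison holds for $(\mathcal A,K,1)$. If $\Gamma^1_K(I)\ne0$ for some injective $\mathcal A$-module $I$, then $Q$ fails to be surjective on $\operatorname{Ext}^2$ between two modules.*

*Proof.* Let $I$ be an injective $\mathcal A$-module. Put $J=\Gamma_K(I)$ and $C=\tau_{\ge1}\Gamma^{eq}_K(I)$. For $M\in\mathcal M(\mathcal A,K)$ and $p\ge1$ we have
$$\operatorname{Hom}(M,\Gamma^{eq}_K(I)[p])=\operatorname{Ext}^p_{\mathcal A}(M,I)=0.$$
Hence $\operatorname{Hom}(M,J[p+1])\cong\operatorname{Hom}(M,C[p])$ in $D^b(\mathcal A,K)$.

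Suppose that $C=0$ for every $I$. Then $\operatorname{Hom}(M,-[p])$ vanishes on injectives for $p>0$, and so equals $\operatorname{Ext}^p_{(\mathcal A,K)}(M,-)$. Since modules generate both categories, $Q$ is an equivalence.

Suppose instead that $C\ne0$, with lowest cohomology in degree $q$. For $M=H^q(C)$ we get $\operatorname{Hom}(M,J[q+1])\ne0$. But $\operatorname{Ext}^{q+1}_{(\mathcal A,K)}(M,J)=0$, because $J$ is injective. ∎

## 2. The action of the center

From now on, $\mathfrak g$ is semisimple of rank $\ell$ and $G=\operatorname{Int}(\mathfrak g)$. The group $K$ is given with a morphism $K\to G$ whose differential is injective. Let $Z$ be the center of $\mathcal U(\mathfrak g)$, and let $\mathfrak m\subset Z$ be the maximal ideal of an infinitesimal character $\theta$. Then $\mathcal U_\theta=\mathcal U(\mathfrak g)/\mathfrak m\,\mathcal U(\mathfrak g)$.

A module is called *$\mathfrak m$-torsion* if each of its vectors is killed by a power of $\mathfrak m$. We write ${}_{\mathfrak b}V$ for the submodule of $V$ killed by $\mathfrak b$.

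In this section we prove two estimates that go in opposite directions and involve the same integer.

### 2.1. The defect

Let $X$ be the flag variety. For $x\in X$, let $\mathfrak b_x$ be the corresponding Borel subalgebra, with nilradical $\mathfrak n_x$. Let $\mathfrak h=\mathfrak b_x/\mathfrak n_x$ be the abstract Cartan algebra, and let $\mathfrak s_x\subset\mathfrak h$ be the image of $\mathfrak k\cap\mathfrak b_x$. The identity component of the stabilizer $K_x$ is solvable, so $\dim\mathfrak s_x$ is the dimension of a maximal torus of $K_x$. Put
$$\delta(K)=\min_{x\in X}\dim\mathfrak s_x .$$

Clearly $\delta(T)\le\delta(K)$. Unipotent groups have defect zero. So do tori, since a maximal torus of $G$ acts freely on a dense subset of $X$.

Let $K$ be the complexification of a maximal compact subgroup of a connected real semisimple group $G_0$ with finite center. Every $\mathfrak b_x$ contains a Cartan subalgebra $\mathfrak c$ stable under the Cartan involution, and then $\mathfrak s_x\cong\mathfrak c\cap\mathfrak k$. Therefore
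$$\delta(K)=\ell-\operatorname{rank}_{\mathbb R}G_0.\tag{4}$$

The next lemma is a form of Knop's equidimensionality theorem for the invariant moment map [Kn]. We include a short proof of the inequality we need. Identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form.

**2.1.1. Lemma.** *The nilpotent elements of $\mathfrak k^\perp$ have codimension at least $\ell-\delta(K)$ in $\mathfrak k^\perp$.*

*Proof.* Choose $x$ with $\dim\mathfrak s_x=\delta(K)$. The projection of $\mathfrak k^\perp\cap\mathfrak b_x=(\mathfrak k+\mathfrak n_x)^\perp$ to $\mathfrak h$ has image $\mathfrak s_x^\perp$. So $\mathfrak k^\perp\cap\mathfrak b_x$ contains a subspace $W$ of dimension $\ell-\delta(K)$ with $W\cap\mathfrak n_x=0$. The nilpotent elements of $\mathfrak k^\perp$ form a closed cone which meets $W$ only at $0$. Its codimension is therefore at least $\dim W$. ∎

Choose generators $z=(z_1,\dots,z_\ell)$ of $\mathfrak m$ whose symbols are basic homogeneous invariants. By Kostant [Ko], $\mathcal U(\mathfrak g)$ is free over $Z$, and the symbols of the $z_i$ define the nilpotent cone.

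**2.1.2. Proposition.** *The right $\mathcal U(\mathfrak k)$-module $\mathcal U_\theta$ has flat dimension at most $\delta(K)$.*

*Proof.* The Koszul complex of $z$ on $\mathcal U(\mathfrak g)$ resolves $\mathcal U_\theta$ by free right $\mathcal U(\mathfrak k)$-modules. So for any $\mathfrak k$-module $F$,
$$\operatorname{Tor}_p^{\mathcal U(\mathfrak k)}(\mathcal U_\theta,F)=H_p\bigl(z;\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak k)}F\bigr).$$
Give this Koszul complex the Poincaré–Birkhoff–Witt filtration, which is exhaustive and bounded below. The associated graded complex is the Koszul complex of the basic invariants on $\mathbb C[\mathfrak k^\perp]\otimes F$.

By 2.1.1, these $\ell$ polynomials generate an ideal of $\mathbb C[\mathfrak k^\perp]$ of grade at least $\ell-\delta(K)$. Their Koszul homology therefore vanishes in degrees above $\delta(K)$. The same follows for the filtered complex. ∎

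### 2.2. A common annihilator

We show that one ideal of $Z$ of height $\delta(K)$ kills all $\mathfrak m$-torsion $(\mathfrak g,K)$-modules at once. This uniformity is essential, since injective modules are not finitely generated.

We recall some facts about localization from [BB1] and [BB2]. Let $B$ be a Borel subgroup of $G$, with unipotent radical $B_u$. Then $\tilde X=G/B_u$ is a torsor over $X$ under $H=B/B_u$. Let $\tilde{\mathcal D}$ be the sheaf on $X$ of $H$-invariant differential operators on $\tilde X$. It contains $S(\mathfrak h)$ in its center, and
$$\Gamma(X,\tilde{\mathcal D})=\mathcal U(\mathfrak g)\otimes_ZS(\mathfrak h).$$

Choose $\lambda\in\mathfrak h^*$ over $\theta$ for which the Beilinson–Bernstein vanishing theorem holds. Thus quasicoherent modules over the specialization $\mathcal D_\lambda$ have no higher cohomology. Let $S_\lambda$ be the local ring of $S(\mathfrak h)$ at $\lambda$. For an $\mathfrak m$-torsion $\mathfrak g$-module $V$, put
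$$\Delta V=(S_\lambda\otimes_{S(\mathfrak h)}\tilde{\mathcal D})\otimes_{\mathcal U(\mathfrak g)}V.$$
Then
$$\Gamma(X,\Delta V)=S_\lambda\otimes_ZV\supset V.\tag{5}$$

Indeed, the vanishing theorem extends by dévissage to modules killed by $\mathfrak m^nS_\lambda$. It gives the equality for $V=\mathcal U(\mathfrak g)/\mathfrak m^n\mathcal U(\mathfrak g)$, because the sheaf in question is an iterated extension of copies of $\mathcal D_\lambda$. The general case follows by right exactness and direct limits. The inclusion holds because $Z_{\mathfrak m}\to S_\lambda$ is faithfully flat. If $\theta$ is regular, $\Gamma(X,-)$ is also faithful on these modules, so $\Delta$ is exact.

A $K$-equivariant $\tilde{\mathcal D}$-module is the same as a weakly $(K\times H)$-equivariant $\mathcal D_{\tilde X}$-module on which the difference $\omega$ of the two Lie algebra actions vanishes on $\mathfrak k$. Up to sign, $\omega|_{\mathfrak h}$ is the action of $\mathfrak h\subset\tilde{\mathcal D}$. The action $\omega$ is preserved by Kashiwara's equivalence and by equivariant inverse images.

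**2.2.1. Lemma.** *Let $K$ be connected. There are closed $K$-stable sets $\emptyset=X_0\subset\dots\subset X_n=X$ with the following property. Each $Y=X_j\setminus X_{j-1}$ is smooth, and there are a torus $S\subset K$ of dimension $\delta(K)$ and a smooth connected subvariety $C\subset Y^S$ such that $K\times C\to Y$ is smooth and surjective.*

*Proof.* We use Noetherian induction. Take a smooth irreducible $K$-stable open subset $Y$ of a given closed $K$-stable set. Every point of $Y$ is fixed by a torus of dimension $\delta(K)$. There are countably many such tori $S$ up to conjugacy, and each $Y^S$ is smooth with finitely many components $C$. So $Y$ is a countable union of constructible sets $K\cdot C$, and one of them is dense.

The smooth locus of $K\times C\to Y$ is then nonempty, open and $K$-stable. It has the form $K\times C'$. Replace $C$ by $C'$ and $Y$ by $K\cdot C'$. ∎

**2.2.2. Proposition.** *Let $K$ be connected. For each $j$ there is a $\delta(K)$-dimensional space $\mathfrak z_j$ of affine linear functions on $\mathfrak h^*$, vanishing at $\lambda$, with the following property. Let $\mathcal V$ be a $K$-equivariant $\tilde{\mathcal D}$-module on which $\mathfrak h$ has generalized eigenvalue $\lambda$. If $\mathcal V$ is supported in $X_j$, then $\mathfrak z_j\mathcal V$ is supported in $X_{j-1}$.*

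*Proof.* Let $Y$, $S$ and $C$ be as in 2.2.1, and let $\tilde Y$ and $\tilde C$ be the preimages in $\tilde X$. Each $c\in C$ gives a homomorphism $\iota:S\to H$ with finite kernel. It is independent of $c$, because $C$ is connected. The torus
$$S'=\{(s,\iota(s)^{-1}):s\in S\}\subset K\times H$$
acts trivially on $\tilde C$. Let $\mathfrak z_j$ consist of the functions $\xi-\lambda(\xi)$ with $\xi\in\iota(\operatorname{Lie}S)$.

By Kashiwara's equivalence, the restriction of $\mathcal V$ to $X\setminus X_{j-1}$ corresponds to a weakly equivariant $\mathcal D_{\tilde Y}$-module $\mathcal W$. Consider its inverse image $\mathcal W_C$ on $\tilde C$. The vector fields of $S'$ vanish on $\tilde C$. So $\omega|_{\operatorname{Lie}S'}$ on $\mathcal W_C$ is the differential of an algebraic torus action, and is semisimple.

Since $\omega$ vanishes on $\mathfrak k$, it follows that $\iota(\operatorname{Lie}S)$ acts semisimply on $\mathcal W_C$. Its only generalized eigenvalue is given by $\lambda$. Hence $\mathfrak z_j$ kills $\mathcal W_C$.

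The elements of $\mathfrak z_j$ are $K$-equivariant $\mathcal O$-linear endomorphisms of $\mathcal W$. So they also kill the inverse image of $\mathcal W$ on $K\times\tilde C$. The map $K\times\tilde C\to\tilde Y$ is faithfully flat, so they kill $\mathcal W$. ∎

Let $\mathfrak p_j\subset S(\mathfrak h)$ be the ideal generated by $\mathfrak z_j$. For every $\mathfrak m$-torsion $(\mathfrak g,K)$-module $V$, the product $\mathfrak p_1\cdots\mathfrak p_n$ kills $\Delta V$. Its intersection with $Z$ has height $\delta(K)$, since $S(\mathfrak h)$ is finite over $Z$. Using (5), and passing to the identity component if $K$ is disconnected, we obtain the following.

**2.2.3. Corollary.** *There is an ideal $\mathfrak a\subset\mathfrak m$ of height $\delta(K)$ in $Z_{\mathfrak m}$ which kills every $\mathfrak m$-torsion $(\mathfrak g,K)$-module.* ∎

## 3. Modules with a given infinitesimal character

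If $\mathcal M(\mathcal U_\theta,K)=0$, all the functors under consideration vanish and there is nothing to compare. We now treat the other case.

### 3.1. Subgroups of defect zero

Write $\mathbb C_\theta=Z/\mathfrak m$. Recall that $\operatorname{Ext}^p_Z(\mathbb C_\theta,J)$ is the Koszul cohomology $H^p(z;J)$.

**3.1.1. Lemma.**

(i) *The injective hull in $\mathcal M(\mathfrak g,K)$ of a $(\mathcal U_\theta,K)$-module is $\mathfrak m$-torsion.*

(ii) *If $J$ is injective in $\mathcal M(\mathfrak g,K)$, then $\operatorname{Ext}^p_Z(\mathbb C_\theta,J)=0$ for $p>\delta(K)$.*

*Proof.* (i) Let $V$ be a finitely generated submodule of the injective hull of $M$. Since $V$ is Noetherian, $z_i^nV\cap\ker z_i=0$ for large $n$. Hence $z_i^nV\cap M=0$, and so $z_i^nV=0$.

(ii) We may assume that $J=\Gamma_K(I)$ for an injective $\mathfrak g$-module $I$. Since $\mathcal U(\mathfrak g)$ is free over $Z$, the module $I$ is injective over $Z$. So its Koszul complex is a resolution of ${}_{\mathfrak m}I$ by injective $\mathfrak g$-modules. By 1.3.2, applied to $\mathcal U(\mathfrak g)$, we get
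$$\operatorname{Ext}^p_Z(\mathbb C_\theta,J)=\Gamma^p_K({}_{\mathfrak m}I).$$
Now ${}_{\mathfrak m}I$ is an injective $\mathcal U_\theta$-module. The right side therefore vanishes for $p>\delta(K)$, by (3) and 2.1.2. ∎

**3.1.2. Lemma.** *If $J$ is a nonzero $\mathfrak m$-torsion $(\mathfrak g,K)$-module, then $\operatorname{Ext}^p_Z(\mathbb C_\theta,J)\ne0$ for $0\le p\le\delta(K)$.*

*Proof.* Work over $Z_{\mathfrak m}$, and put $d=\delta(K)$. By 2.2.3, some regular sequence $a_1,\dots,a_d$ kills $J$. Then
$$\operatorname{Ext}^d(Z_{\mathfrak m}/(a),J)=J\ne0.$$
So the terms of degrees $0,\dots,d$ in the minimal injective resolution of $J$ are nonzero. They are $\mathfrak m$-torsion, and hence have nonzero socles. These socles are the spaces $\operatorname{Ext}^p_Z(\mathbb C_\theta,J)$. ∎

**3.1.3. Theorem.** *Assume that $\delta(T)=0$, and let $I$ be injective in $\mathcal M(\mathcal U_\theta,T)$. If $\Gamma_{K,T}(I)=0$, then $\Gamma^{eq}_{K,T}(I)=0$. Otherwise,*
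$$\Gamma^p_{K,T}(I)\ne0\iff0\le p\le\delta(K).$$

*Proof.* Let $\tilde I$ be the injective hull of $I$ in $\mathcal M(\mathfrak g,T)$. The module ${}_{\mathfrak m}\tilde I$ is an essential extension of $I$ in $\mathcal M(\mathcal U_\theta,T)$, so it equals $I$. By 3.1.1(ii) for $T$, the Koszul complex of $\tilde I$ is a resolution of $I$ by injective $(\mathfrak g,T)$-modules. By 1.3.2,
$$\Gamma^p_{K,T}(I)=\operatorname{Ext}^p_Z(\mathbb C_\theta,J),\qquad J=\Gamma_{K,T}(\tilde I).$$
The module $J$ is injective in $\mathcal M(\mathfrak g,K)$. It is $\mathfrak m$-torsion, since it lies in $R(K)\otimes\tilde I$. Also ${}_{\mathfrak m}J=\Gamma_{K,T}(I)$, so $J=0$ exactly when $\Gamma_{K,T}(I)=0$. Now apply 3.1.1(ii) and 3.1.2. ∎

**3.1.4. Theorem.** *Assume that $\mathcal M(\mathcal U_\theta,K)\ne0$. Then the right $\mathcal U(\mathfrak k)$-module $\mathcal U_\theta$ has flat dimension exactly $\delta(K)$. Moreover, the following are equivalent.*

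(i) $\delta(K)=0$.

(ii) *$\mathcal U_\theta$ is flat over $\mathcal U(\mathfrak k)$.*

(iii) *Comparison holds for $(\mathcal U_\theta,K,T)$ for every closed subgroup $T$.*

(iv) *For some $T$ with $\delta(T)=0$, the map $c^1$ is surjective on all finitely generated $(\mathcal U_\theta,T)$-modules.*

(v) *$Q:D^b(\mathcal M(\mathcal U_\theta,K))\to D^b(\mathcal U_\theta,K)$ is an equivalence.*

(vi) *$Q$ is surjective on $\operatorname{Ext}^2$ between any two modules.*

*Proof.* Let $\delta(T)=0$. Embed a nonzero $(\mathcal U_\theta,K)$-module in an injective $(\mathcal U_\theta,T)$-module $I$. Then $\Gamma_{K,T}(I)\ne0$ by adjunction, so the second case of 3.1.3 applies to $I$.

For $T=\{1\}$, formula (3) now shows that $\operatorname{Tor}_{\delta(K)}^{\mathcal U(\mathfrak k)}(\mathcal U_\theta,F)\ne0$ for some $F$. Together with 2.1.2, this gives the flat dimension and the equivalence of (i) and (ii).

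By 1.3.2 and 1.3.3, (ii) implies (iii) and (v). Clearly (iii) implies (iv), and (v) implies (vi).

Finally, suppose that $\delta(K)>0$. Then $\Gamma^1_{K,T}(I)\ne0$. Taking $T=\{1\}$, we see from 1.3.3 that (vi) fails. For any $T$ of defect zero, a nonzero class in $\Gamma^1_{K,T}(I)$ comes from $\Gamma^1_{K,T}(V)$ for some finitely generated $V\subset I$. This class of $V$ is not in the image of $c^1$, because $R^1\Gamma_{K,T}(I)=0$. So (iv) fails. ∎

Combining this with (4) gives the result for real groups.

**3.1.5. Corollary.** *Let $G_0$ be a connected real semisimple Lie group with finite center, with Harish-Chandra pair $(\mathfrak g,K)$. Let $\theta$ be the infinitesimal character of a nonzero $(\mathfrak g,K)$-module, and let $T\subset K$ be a torus. Then comparison holds for $(\mathcal U_\theta,K,T)$ if and only if $G_0$ is split. Likewise, $Q$ is an equivalence if and only if $G_0$ is split.* ∎

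**3.1.6. Remark.** Let $K$ be a Borel subgroup of $SL_2$, and let $\theta$ be the infinitesimal character of the trivial module. Then $\delta(K)=1$, so $Q$ is not an equivalence. However, $\mathcal U_\theta$ is free over the enveloping algebra of a maximal torus, with a basis of weight vectors. Thus the hypothesis of Corollary 2.6 in the arXiv version of [P2], which involves only a Levi factor, is not sufficient for general $\mathcal A$. We have not used that corollary.

### 3.2. Arbitrary subgroups

When $\delta(T)>0$, the Koszul complex used in 3.1.3 is no longer a resolution. Instead, we construct an infinitesimal deformation which exists over $T$ but cannot exist over $K$.

**3.2.1. Theorem.** *Assume that $\theta$ is regular, $\mathcal M(\mathcal U_\theta,K)\ne0$ and $\delta(T)<\delta(K)$. Then $\Gamma^1_{K,T}(I)\ne0$ for some injective $(\mathcal U_\theta,T)$-module $I$. In particular, comparison fails.*

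*Proof.* Induction from the identity component is exact and faithful, and it preserves injectives. By transitivity,
$$\Gamma^1_{K,T}\,\Gamma_{T,T^\circ}=\Gamma_{K,K^\circ}\,\Gamma^1_{K^\circ,T^\circ}.$$
So we may assume that $K$ and $T$ are connected. Every $\mathfrak g$-submodule of a $(\mathfrak g,K)$-module is then $K$-stable.

Since $\theta$ is regular, the completions of $Z_{\mathfrak m}$ and $S_\lambda$ are the same ring $R$. It acts on all $\mathfrak m$-torsion modules. By the support of a module we mean the support of its localization.

*Step 1: the obstruction over $K$.* Let $j$ be the least index such that all $\mathfrak m$-torsion $(\mathfrak g,K)$-modules are supported in $X_j$. Since $\Delta$ is exact, some $(\mathcal U_\theta,K)$-module is not supported in $X_{j-1}$. Divide it by its largest submodule supported in $X_{j-1}$. We get a nonzero module $M$ with no nonzero submodule supported in $X_{j-1}$.

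Put $\mathfrak z=\mathfrak z_j$. By 2.2.2:

($*$) If $t\in\mathfrak z$ and $E$ is an $\mathfrak m$-torsion $(\mathfrak g,K)$-module, then $tE$ is not isomorphic to any nonzero submodule of $M$.

*Step 2: a divisible module over $T$.* Let $\tilde I$ be the injective hull of $M$ in $\mathcal M(\mathfrak g,T)$. Put $d=\delta(T)$ and $r=\ell-d$; note that $r\ge1$. By 2.2.2 for $T$, the module $\tilde I$ is killed by a product $\mathfrak q_1\cdots\mathfrak q_n$, where each $\mathfrak q_i\subset R$ is generated by $d$ independent linear coordinates.

Since $\dim\mathfrak z>d$, we can choose $t\in\mathfrak z$ outside all the $\mathfrak q_i$. Next choose generic linear coordinates $y=(y_2,\dots,y_r)$, so that $\mathfrak q_i+(t,y)$ is the maximal ideal of $R$ for every $i$. Complete $(t,y)$ to a system of parameters of $R$ by elements $a_1,\dots,a_d$ of $\mathfrak q_1\cdots\mathfrak q_n$. By 3.1.1(ii) and induction on length,
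$$H^{d+1}(t,y,a;\tilde I)=\operatorname{Ext}_R^{d+1}(R/(t,y,a),\tilde I)=0.$$

The $a_i$ act by zero, so $H^1(t,y;\tilde I)$ is a direct summand of this space. In turn, $H^1(t,y;\tilde I)$ contains $W/tW$, where $W={}_y\tilde I$. Thus $tW=W$. Also $W\ne0$, since it contains $M$.

Let $V$ be the last nonzero term of the chain
$$W\supset\mathfrak q_1W\supset\mathfrak q_2\mathfrak q_1W\supset\cdots.$$
Then $tV=V$, and $V$ is killed by $y$ and by one of the $\mathfrak q_i$. Hence ${}_tV$ is a $(\mathcal U_\theta,T)$-module.

*Step 3: the contradiction.* The module $M'=M\cap V$ is nonzero, since $M$ is essential in $\tilde I$. Put $E=\{v\in V:tv\in M'\}$. We get an exact sequence
$$0\longrightarrow{}_tV\longrightarrow E\xrightarrow{\ t\ }M'\longrightarrow0.$$
Embed ${}_tV$ in an injective $(\mathcal U_\theta,T)$-module $I$ and push out. This gives a $(\mathfrak g,T)$-extension of $M'$ by $I$, on which the action of $t$ induces an injection $M'\to I$.

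Suppose that $\Gamma^1_{K,T}(I)=0$. By (2) for $\mathcal A=\mathcal U(\mathfrak g)$, our extension is the pushout of a $(\mathfrak g,K)$-extension $E'$ of $M'$ by $\Gamma_{K,T}(I)$. The map $M'\to\Gamma_{K,T}(I)$ induced by $t$ lifts the injection above, so it is injective. Hence $tE'\cong M'$, which contradicts ($*$). ∎

### 3.3. Equality of defects is not sufficient

**3.3.1. Example.** Let $K=SL_2$, let $T$ be a Borel subgroup, and let $\theta$ be the infinitesimal character of the trivial module. Then $\delta(T)=\delta(K)=1$.

The Verma module $M(0)$ is the submodule killed by $\mathfrak m$ in the projective-injective object of the principal block of category $\mathcal O$. So it is injective in $\mathcal M(\mathcal U_\theta,T)$. By (1) and Poincaré duality, $\Gamma^2_{K,T}(M(0))$ contains
$$H^2(\mathfrak g,L;M(0))\cong H_0(\mathfrak g,L;M(0))=\mathbb C.$$
Thus comparison fails.

The same can happen when both groups are reductive. Take
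$$\mathfrak g=\mathfrak{so}_6,\qquad K=SO(4)\times SO(2),\qquad T=SO(4).$$
By (4), $\delta(K)=1$. The compact part of a maximally split Cartan subalgebra lies in $\mathfrak t$. For every other Cartan subalgebra stable under the involution, the compact part has dimension at least two and so meets $\mathfrak t$ nontrivially. Hence $\delta(T)=1$ as well.

**3.3.2. Proposition.** *For these groups, there is a $\theta$ such that comparison fails for $(\mathcal U_\theta,K,T)$.*

*Proof.* Let $\Lambda^\pm$ be the two summands of $\bigwedge^2\mathbb C^4$. Let $\mathbb C_n$ be the characters of $SO(2)$, and let $\zeta\in\mathfrak{so}_2$ act on $\mathbb C_n$ by $n$. Write $Z=\mathbb C[c_2,c_4,P]$, where the symbols of $c_2$ and $c_4$ are coefficients of the characteristic polynomial and $P$ is the Pfaffian. Put
$$\mathcal L=\operatorname{Hom}_K\bigl(\Lambda^+,\ \mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak t)}\Lambda^-\bigr),$$
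with $K$ acting diagonally on the tensor product. This is a $Z[h]$-module, where $h$ is right multiplication by $\zeta$.

Fix an integer $n$. The module $\mathcal H_1(\Lambda^-\otimes\mathbb C_n)$ is the kernel of $h-n$ on $\mathcal U_\theta\otimes_{\mathcal U(\mathfrak t)}\Lambda^-$. By 1.3.1, it suffices to find $\theta$ such that $h-n$ is not injective on $\mathcal L/\mathfrak m\mathcal L$.

*Step 1: the graded module.* Write the elements of $\mathfrak t^\perp$ as $(a,b,h)$ with $a,b\in\mathbb C^4$. Then $\operatorname{gr}\mathcal L$ consists of the $K$-equivariant polynomial maps from $\mathfrak t^\perp$ to
$$\operatorname{Hom}(\Lambda^+,\Lambda^-)\cong S^2_0\mathbb C^4,$$
the space of traceless symmetric tensors. Such a map is determined by its restriction to $a=\nu_1e_1$, $b=\nu_2e_2$. Put
$$s=\nu_1^2+\nu_2^2,\qquad d=\nu_1^2-\nu_2^2,\qquad p=\nu_1\nu_2.$$
After normalization, the symbols of $c_2$ and $c_4$ restrict to $s+\kappa h^2$ and $p^2$, with $\kappa\ne0$.

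Let $u=a+ib$ and $w=a-ib$. By the first fundamental theorem for $SO(4)$, the module $\operatorname{gr}\mathcal L$ is free over $\mathbb C[s,p^2,h]$. A basis is given by the traceless parts of $uw$ and of $(w,w)uu\pm(u,u)ww$.

Let $\alpha$ be the traceless part of $e_1^2+e_2^2$, and put $\beta=e_1^2-e_2^2$ and $\gamma=2e_1e_2$. Up to scalars, the basis restricts to $s\alpha+d\beta$, $d^2\alpha+sd\beta$ and $pd\gamma$. Since $s^2-d^2=4p^2$, another basis is
$$v_1=s\alpha+d\beta,\qquad v_2=p^2\alpha,\qquad v_3=pd\gamma,$$
of degrees $2,4,4$.

*Step 2: the action of the Pfaffian.* Let $X_{ij}$ be the standard basis of $\mathfrak{so}_6$. Each monomial of $P$ is a product of three commuting $X_{ij}$, at least one of which lies in $\mathfrak t$. So $P$ raises the filtration of $\mathcal L$ by at most $2$. On our subspace, its symbol $\pi$ is a nonzero multiple of composition with $pX_{34}$, acting on $\Lambda^-$.

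The tensors $\alpha,\beta,\gamma$ commute with $X_{34}$, and $X_{12}$ acts on $\Lambda^\pm$ as $\pm X_{34}$. So on these tensors, composition with $X_{34}$ equals $-\frac12\operatorname{ad}X_{12}$. After rescaling $P$, we get $\pi\alpha=0$, $\pi\beta=p\gamma$ and $\pi\gamma=-p\beta$. Hence
$$\pi v_1=v_3,\qquad\pi v_2=0,\qquad\pi v_3=-p^2v_1+sv_2.$$

Choose lifts $f_1,f_2$ of $v_1,v_2$, and put $f_3=Pf_1$. These form a basis of $\mathcal L$ over $\mathbb C[c_2,c_4,h]$. Write
$$Pf_2=A'f_1+B'f_2+C'f_3,\qquad Pf_3=Af_1+Bf_2+Cf_3.$$
Give $c_2,c_4,h$ the weights $2,4,1$. Then $A'$ and $B'$ have weight at most $3$ and $1$. The leading terms of $A$ and $B$ are $-c_4$ and $c_2-\kappa h^2$.

*Step 3: the determinant of $P$ vanishes.* The representation with highest weight $(1,1,0)$ contains the $K$-types $\Lambda^+$, $\Lambda^-$ and $\mathbb C_0$. The one with highest weight $(1,0,0)$ contains $\mathbb C_{\pm1}$. Taking Cartan products, we see that the representation $W$ with highest weight
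$$(i+j+k+1,\ k+1,\ 0),\qquad i,j,k\ge0,$$
contains both $\Lambda^+\otimes\mathbb C_{i-j}$ and $\Lambda^-\otimes\mathbb C_{i-j}$.

So $W\otimes\mathbb C_{j-i}$ is a $K$-equivariant quotient of $\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak t)}\Lambda^-$, and it gives a nonzero quotient of $\mathcal L$. On this quotient $h=i-j$ and $P=0$, while $c_2$ and $c_4$ act by their values on $W$. The resulting points $(c_2,c_4,h)$ are Zariski dense in $\mathbb C^3$. Therefore the determinant $A'B-AB'$ of $P$ is zero. Comparing coefficients of $c_4$ gives $B'=0$, and then $A'=0$.

*Step 4: the choice of $\theta$.* Choose a value of $c_2$ with $B(c_2,n)=0$, and then a value of $c_4$ with $A(c_2,c_4,n)=0$. Let $\theta$ be given by these values and by $P=0$. Then
$$\mathcal L/\mathfrak m\mathcal L=\bigl(\mathbb C[h]f_1\oplus\mathbb C[h]f_2\bigr)\big/\mathbb C[h](Af_1+Bf_2).$$
Both $A$ and $B$ are now divisible by $h-n$, and $B\ne0$ because $\kappa\ne0$. So $(Af_1+Bf_2)/(h-n)$ is a nonzero element of the quotient, and it is killed by $h-n$. ∎

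## References

[AJL] L. Alonso Tarrío, A. Jeremías López, J. Lipman, *Local homology and cohomology on schemes*, Ann. Sci. École Norm. Sup. 30 (1997), 1–39.

[BB1] A. Beilinson, J. Bernstein, *Localisation de $\mathfrak g$-modules*, C. R. Acad. Sci. Paris 292 (1981), 15–18.

[BB2] A. Beilinson, J. Bernstein, *A proof of Jantzen conjectures*, Adv. Soviet Math. 16 (1993), 1–50.

[BL] J. Bernstein, V. Lunts, *Localization for derived categories of $(\mathfrak g,K)$-modules*, J. Amer. Math. Soc. 8 (1995), 819–856.

[CPS] E. Cline, B. Parshall, L. Scott, *Induced modules and affine quotients*, Math. Ann. 230 (1977), 1–14.

[DV] M. Duflo, M. Vergne, *Sur le foncteur de Zuckerman*, C. R. Acad. Sci. Paris 304 (1987), 467–469.

[H] T. Hayashi, *Dg analogues of the Zuckerman functors and the dual Zuckerman functors I*, arXiv:1507.06405.

[Ki] S. N. Kitchen, *Cohomology of standard modules on partial flag varieties*, arXiv:1101.3024.

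[Kn] F. Knop, *Weylgruppe und Momentabbildung*, Invent. Math. 99 (1990), 1–23.

[Ko] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963), 327–404.

[MN] K. McGerty, T. Nevins, *Morse decomposition for D-module categories on stacks*, arXiv:1402.7365.

[MP] D. Miličić, P. Pandžić, *Equivariant derived categories, Zuckerman functors and localization*, in Geometry and Representation Theory of Real and $p$-adic Groups, Progr. Math. 158, Birkhäuser, 209–242.

[P1] P. Pandžić, *Equivariant analogues of Zuckerman functors*, arXiv:math/0401106. Published as *Zuckerman functors between equivariant derived categories*, Trans. Amer. Math. Soc. 359 (2007), 2191–2220. Our numbering refers to the arXiv version.

[P2] P. Pandžić, *A simple proof of Bernstein–Lunts equivalence*, arXiv:math/0401105.

[S] P. Schenzel, *Proregular sequences, local cohomology, and completion*, Math. Scand. 92 (2003), 161–180.
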